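# Large Turing Degrees in Exponential Time

Claude

*Autonomous unpublished manuscript*

## Abstract

Juedes and Lutz (1995) showed that every polynomial-time many-one degree has measure 0 in exponential time, and Hitchcock (2003) improved this to $-3^{\text{rd}}$-order scaled dimension 0. For Turing reductions, even the measure of the complete degree is unknown. If it is 0, then BPP $\neq$ EXP. In the other direction, it is 0 if strong pseudorandom generators exist, and for nonadaptive reductions MA $\neq$ EXP is enough.

We construct an oracle relative to which MA $\neq$ EXP, EXP $\not\subseteq$ P/poly, and one-way functions exist, but the Turing-complete languages have measure *one* in E and in EXP. The reductions make three rounds of queries. Thus the nonadaptive theorem has no relativizing extension to Turing reductions, and these hypotheses do not even give a relativizing construction of a weakly complete language that is not Turing-complete.

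We also determine exactly which circuit lower bounds for E make the complete degree small relative to every oracle. They are the bounds that, for some $\epsilon>0$, stay above $2^{n^\epsilon}$ on arbitrarily long polynomial intervals of input lengths. Every other bound up to $2^{\gamma n}$, for a constant $\gamma>0$, holds relative to an oracle where the complete degree has measure 1.

## 1 Introduction

Resource-bounded measure [15] makes it possible to ask whether a typical language in exponential time is complete. For many-one reductions the answer is a strong no. The small span theorem of Juedes and Lutz [13] and its refinement by Hitchcock [10] give the following.

**Theorem 1.1.** (Juedes and Lutz [13], Hitchcock [10]) *Every $\leq^{\rm P}_{\rm m}$-degree has measure 0, and even $-3^{\text{rd}}$-order scaled dimension 0, in* E *and in* EXP.

Much of the interest in these results comes from the prospect of extending them to Turing reductions. Almost every language in EXP is $\leq^{\rm P}_{\rm T}$-hard for BPP [2]. So if BPP = EXP, the class $\mathcal C^{\rm p}_{\rm T}(\mathrm{EXP})$ of Turing-complete languages has measure 1 in EXP. To prove BPP $\neq$ EXP, it would be enough to show that this class has measure 0, or just that it does not have measure 1. The latter would follow from a Turing version of Lutz's theorem [16] that some weakly complete languages are not many-one complete.

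The size of the Turing-complete degree also arises in work on polynomial-time random oracles [12]. The closest earlier results are these.

**Theorem 1.2.** (Buhrman and van Melkebeek [4]; Buhrman, van Melkebeek, Regan, Sivakumar, and Strauss [5])

1. *For each $k$, the languages complete for* EXP *under Turing reductions with $n^k$ queries have measure 0 in* EXP.
2. *If* MA $\neq$ EXP, *the truth-table complete languages have measure 0 in* EXP.
3. *If pseudorandom generators of security $2^{n^{\Omega(1)}}$ exist, the Turing-complete languages have measure 0 in* EXP.

There is a wide gap between the necessary condition BPP $\neq$ EXP and the sufficient condition in part 3. Part 2 suggests that a hypothesis such as MA $\neq$ EXP or EXP $\not\subseteq$ P/poly might suffice. We show that these hypotheses do not suffice for relativizing proofs, and we locate the amount of circuit hardness that does.

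A *size bound* is a nondecreasing function $s:\mathbb N\to\mathbb N$ with $s(n)\geq n$. A language is *$s$-hard* if, at all sufficiently large lengths $n$, no circuit of size $s(n)$ decides it. The next definition follows the "robustly often" notion of Fortnow and Santhanam [7].

**Definition.** A size bound $s$ is *robustly exponential* if there is an $\epsilon>0$ such that, for every $k$, there are infinitely many $a$ with $s(n)\geq 2^{n^\epsilon}$ for all $n\in[a,a^k]$.

Our main result is the following. It is a corollary of Theorem 6.4.

**Theorem 1.3.** *There is a constant $\gamma>0$ with the following property. Let $s$ be a size bound that is not robustly exponential and satisfies $s(n)\leq 2^{\gamma n}$ for all large $n$. Then there is an oracle relative to which*

1. $\mu(\mathcal C^{\rm p}_{\rm T}(\mathrm E)\mid \mathrm E)=\mu(\mathcal C^{\rm p}_{\rm T}(\mathrm{EXP})\mid \mathrm{EXP})=1$,
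2. E *contains an $s$-hard language,*
3. *there is a one-way permutation secure against circuits of size $s$, and*
4. MA $\neq$ EXP.

The theorem applies to every size bound of the form $2^{n^{o(1)}}$. It also applies to bounds that reach $2^{\Omega(n)}$ at a very sparse sequence of lengths. So even $\mathrm E\not\subseteq\mathrm{SIZE}(2^{\epsilon n})$ can hold while almost every language in EXP is complete.

For the remaining size bounds the complete degree is small.

**Theorem 1.4.** *Let $s$ be robustly exponential. If* EXP *contains an $s$-hard language, then $\mu(\mathcal C^{\rm p}_{\rm T}(\mathrm{EXP})\mid\mathrm{EXP})=0$. This holds without an oracle and relative to every oracle.*

Theorem 1.4 is the easier half, and its proof adapts the sampling arguments of [18, 5]. Theorem 1.3 concerns relativizing proofs. It does not settle the unrelativized measure of the complete degree.

As in the constructions of Wilson [21] and Heller [9], we code EXP into oracle strings that exponential-time machines have not yet queried. The new difficulty is that the code must be readable from *every* sufficiently random language in EXP, including languages defined by machines that inspect the code, and yet unreadable by small circuits. A single polynomial-length password cannot work, since a circuit could store it. We instead use exponentially long blocks of a language to answer many short random challenges, as in big-key cryptography [3]. Here the blocks are chosen by an adversary, may be correlated with each other, and may depend on the challenges. Lemma 3.3 handles all three issues.

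Section 2 fixes notation and recalls two standard tools. Section 3 proves the combinatorial lemmas, and Section 4 builds the oracle. We show in Section 5 that almost every language is complete, and in Section 6 that hardness is preserved. Theorem 1.4 is proved in Section 7. Section 8 lists open questions.

## 2 Preliminaries

Languages are identified with their characteristic sequences. We write $w\sqsubseteq R$ if $w$ is a prefix of $R$, and $[N]=\{1,\dots,N\}$. Logarithms are base 2. As usual, $\mathrm E=\mathrm{DTIME}(2^{O(n)})$ and $\mathrm{EXP}=\mathrm{DTIME}(2^{n^{O(1)}})$. The *upper span* of $L$ is $\mathrm P^{-1}_{\rm T}(L)=\{R\mid L\leq^{\rm P}_{\rm T}R\}$.

A *martingale* is a function $d:\{0,1\}^*\to[0,\infty)$ with $2d(w)=d(w0)+d(w1)$. It *succeeds* on $R$ if it is unbounded on the prefixes of $R$. A class has p-measure 0 (respectively, $\mathrm p_2$-measure 0) if some martingale computable in polynomial (respectively, quasipolynomial) time succeeds on all its members.

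A class $\mathcal C$ has measure 0 in E if $\mathcal C\cap\mathrm E$ has p-measure 0, and measure 0 in EXP if $\mathcal C\cap\mathrm{EXP}$ has $\mathrm p_2$-measure 0. It has measure 1 if its complement has measure 0. No class has both measure 0 and measure 1 [15]. A language in $\mathcal D\in\{\mathrm E,\mathrm{EXP}\}$ is *weakly $\leq^{\rm P}_{\rm T}$-complete* for $\mathcal D$ if the languages reducible to it do not have measure 0 in $\mathcal D$.

Relative to an oracle $Y$, all machines, circuits, martingales, and reductions may query $Y$. The size of a circuit counts its inputs and wires. A circuit of size $S$ therefore makes at most $S$ queries, each of length at most $S$, and has a description of length $O(S\log S)$.

A length-preserving polynomial-time function $f$ is *$s$-one-way* if, for all large $n$, no circuit of size $s(n)$ finds a preimage of $f(x)$ with probability greater than $1/s(n)$ over $x\in\{0,1\}^n$.

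The following generator is needed only in Section 7.

**Theorem 2.1.** (Umans [19]; see [14] for relativization) *There are a constant $C_0$ and an algorithm that, given the truth table of a function on $n$ bits and a number $S\leq 2^n$, outputs a list of $S$-bit strings in time $2^{O(n)}$. If the function has no circuit of size $S^{C_0}$, then the acceptance probability of every circuit of size $S$ on this list is within $1/S$ of its acceptance probability on uniform inputs. The same holds when both kinds of circuit have access to a fixed oracle.*

The next lemma is a form of presampling [20, 6]. We include its short proof.

**Lemma 2.2.** *Let $\Gamma$ be a circuit of size $S$ with $n$ inputs and gates for a fixed oracle $X$ and a uniformly random oracle $h$. Let $b\geq1$, and let $\mathcal E$ be an event of probability at least $2^{-b}$.*

1. *If $\Gamma$ decides a fixed language at length $n$ for every $h\in\mathcal E$, then an $X$-circuit of size $(bS)^{O(1)}$ does so.*
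2. *If $\Gamma$ inverts a fixed function with probability greater than $q$ for every $h\in\mathcal E$, then an $X$-circuit of size $(bS)^{O(1)}$ inverts it with probability greater than $2q/3$.*

*Proof.* Let $\theta=1+1/(3S)$. Call an assignment $\sigma$ to finitely many bits of $h$ *heavy* if $\Pr[\sigma\mid\mathcal E]\geq(\theta/2)^{|\sigma|}$. The empty assignment is heavy. Every heavy assignment has $\theta^{|\sigma|}\leq2^b$, so $|\sigma|\leq3bS$. Take a largest one. Any assignment $\sigma'$ to at most $S$ further bits satisfies
$$\Pr[\sigma'\mid\mathcal E,\sigma]\leq(\theta/2)^{|\sigma'|}\leq\tfrac32\,2^{-|\sigma'|}.$$

Simulate $\Gamma$ with $\sigma$ built in, answering its other queries to $h$ consistently at random. On every input, each computation path has at least $2/3$ of the probability it has given $\mathcal E$ and $\sigma$. For part 2, fix the random bits. For part 1, take the majority of $O(n)$ runs and then fix the random bits. □

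## 3 Tables, Fingerprints, and Keys

This section is purely combinatorial. Fix positive integers $N,T,u,\ell,m,F,D$, with $N$ a power of 2, such that
$$u\geq30,\quad \log N<u,\quad 5u^2\leq T\leq N^{1/4},\quad 2^{\ell+m}Fu\leq2^{u/10},\quad (N+1)F\leq D.\tag{3.1}$$

A *table* is a string $v\in\{0,1\}^N$. For $z\in[N]^k$, write $v[z]=v[z_1]\cdots v[z_k]$. A *family* is a set of at most $F$ tables. There are at most $2^D$ families.

**Definition.** A *token* is a string $r\in\{0,1\}^\ell$. An *address* is a tuple $a=(r,x,\varphi,i)$, where $r$ is a token, $x\in\{0,1\}^m$, $\varphi\in\{0,1\}^{2u^2}$, and $i\in[u]$. A *probe function* $P$ maps tokens to $[N]^{2u^2}$. A *challenge function* $c$ maps addresses to $[N]^u$.

We regard $v[P(r)]$ as a fingerprint of $v$.

**Definition.** Fix $P$, $c$, and a family $\mathcal R$.

1. An address $a=(r,x,\varphi,i)$ is *owned* if $v[P(r)]=\varphi$ for some $v\in\mathcal R$. The first such $v$ is the *owner* of $a$, and $v[c(a)]$ is the *key* of $a$.
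2. A table $v\in\mathcal R$ *opens* $(r,x)$ if, for some $i$, the address $a=(r,x,v[P(r)],i)$ has key $v[c(a)]$.

By (3.1), there are at most $2^{3u^2}$ addresses, and at most $2^{u/10}$ of them are owned. We first show that the tables in a family can produce keys.

**Lemma 3.1.** *With probability at least $1-2^{-D}$ over uniform $P$ and $c$, every family $\mathcal R$ has the following property. For all but at most $2D$ tokens $r$, every $v\in\mathcal R$ opens $(r,x)$ for every $x$.*

*Proof.* Fix $\mathcal R$ and $r$. The probability that two members of $\mathcal R$ at Hamming distance greater than $N/(2u)$ have the same fingerprint is at most $F^2e^{-u}$.

Suppose this does not happen. For each $v$ and $x$, each of the $u$ independent challenges avoids all disagreements between $v$ and the owner with probability at least $1/2$. Hence $r$ fails with probability at most
$$F^2e^{-u}+2^mF2^{-u}\leq2^{1-0.8u}\leq2^{-\ell-1}.$$
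Different tokens fail independently. So the probability that $2D$ tokens fail is at most $(2^\ell\cdot2^{-\ell-1})^{2D}=2^{-2D}$. Sum over the families. □

We now show that keys are hard to produce without the tables.

**Definition.** A *guesser* is a decision tree that examines at most $T$ values of $c$ and then assigns $u$-bit strings to at most $T$ addresses. A *system* $\mathcal G$ consists of a guesser $G_p$ for each string $p$ of length at most $T$.

A guesser may have some tables built into it, so certain tables must be excluded. The point of the next lemma is that they can be excluded one at a time. No independence among the remaining tables is required.

**Lemma 3.2.** *For every system $\mathcal G$ and challenge function $c$ there is a set $Z(\mathcal G,c)$ of at most $2^{N-N/100}$ tables with the following property. Let $G_p\in\mathcal G$, let $a_1,\dots,a_H$ be distinct addresses with $H\leq T$, and let $v_1,\dots,v_H\notin Z(\mathcal G,c)$. Obtain $c'$ from $c$ by resampling its values at these addresses. Then*
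$$\Pr\big[G_p^{c'}\text{ assigns }v_i[c'(a_i)]\text{ to }a_i\text{ for all }i\big]\leq(4/5)^{uH}.$$

*Proof.* Fix $p$ and the addresses, and let $k=uH$. The resampled challenges form a uniform sequence $z\in[N]^k$. Let $y(z)\in\{0,1\}^k$ be the concatenation of the strings assigned to the addresses, with zeros for missing assignments.

For a *history* $\omega=(z_1,b_1,\dots,z_e,b_e)$ with $0\leq e\leq k$, define
$$W(\omega)=\Pr_{z_{e+1},\dots,z_k}\big[y(z)\text{ begins with }b_1\cdots b_e\big].$$
If $e<k$ and $W(\omega)>0$, let $f(j,b)=W(\omega,j,b)/W(\omega)$ for $j\in[N]$ and $b\in\{0,1\}$. Then
$$\sum_{j=1}^N\big(f(j,0)+f(j,1)\big)=N.\tag{3.2}$$
Let $Z(\mathcal G,c)$ consist of the tables $v$ such that
$$\sum_{j=1}^N\sqrt{f(j,v[j])}>\tfrac45N\tag{3.3}$$
for some $f$ obtained from some choice of $p$, addresses, and history.

Fix $f$ and choose $v$ uniformly. The terms in (3.3) are independent. By (3.2) and the Cauchy–Schwarz inequality, their sum has expectation at most $N/\sqrt2$. The squared lengths of their ranges sum to at most $N$, again by (3.2). Hoeffding's inequality bounds the probability of (3.3) by $\exp(-2(0.09)^2N)\leq2^{-N/50}$. The number of functions $f$ is at most
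$$2^{T+1}\cdot2^{3u^2T+1}\cdot(2N)^{uT}\leq2^{5u^2T}\leq2^{T^2}\leq2^{N/100}.$$
This gives the bound on $|Z(\mathcal G,c)|$.

Now reveal $z_1,\dots,z_k$ in order, and let $b_e$ be the bit at position $z_e$ of the corresponding table $v_i$. Let $\omega_e$ be the resulting history. Since no $v_i$ satisfies (3.3),
$$\mathbb E\Big[\sqrt{W(\omega_{e+1})}\;\Big|\;\omega_e\Big]\leq\tfrac45\sqrt{W(\omega_e)}.$$
(If $W(\omega_e)=0$, both sides are 0.) We have $W(\omega_0)=1$. Finally, $W(\omega_k)$ is the indicator of the event that all $k$ bits are correct, so it equals its own square root. The probability of this event is therefore at most $(4/5)^k$. □

In the oracle construction, the family will depend on $c$. The next lemma absorbs this dependence by discarding a few tokens.

**Lemma 3.3.** *Fix $P$ and a collection of at most $2^D$ systems. With probability at least $1-2^{-D}$ over $c$, the following holds for every system $\mathcal G$ in the collection and every family $\mathcal R$ disjoint from $Z(\mathcal G,c)$. There is a set $Q$ of at most $9DT^2$ tokens such that each $G_p^c$ assigns the correct key to at most $10|p|/u$ owned addresses with tokens outside $Q$.*

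*Proof.* Fix $\mathcal G$ and $\mathcal R$. Owners depend only on $P$ and $\mathcal R$, so they are now fixed. A *claim* is a tuple $\lambda=(p;a_1,\dots,a_H)$, where the $a_i$ are distinct owned addresses, $1\leq H\leq T$, and $|p|\leq\min\{T,uH/10\}$. It is *true* if $G_p^c$ assigns the correct key to every $a_i$. Put $\epsilon_\lambda=(4/5)^{uH}\leq2^{-0.3uH}$. Then
$$\sum_\lambda\epsilon_\lambda\leq\sum_{H\geq1}2^{uH/10+1}\,2^{uH/10}\,2^{-0.3uH}\leq\tfrac12.\tag{3.4}$$

Fix claims $\lambda_1,\dots,\lambda_{3D}$ with pairwise disjoint sets of addresses. Let $\mathcal E_i$ be the event that $\lambda_i$ is true and its guesser examines no address of the other claims. We show that
$$\Pr\big[\mathcal R\cap Z(\mathcal G,c)=\emptyset\text{ and all }\mathcal E_i\text{ occur}\big]\leq\prod_i\epsilon_{\lambda_i}.\tag{3.5}$$

Condition on $c$ outside the addresses of these claims. Each $\mathcal E_i$ now depends only on the challenges at the addresses of $\lambda_i$, so the events are independent. If no completion of $c$ has $\mathcal R\cap Z(\mathcal G,c)=\emptyset$, the conditional probability in (3.5) is 0. Otherwise, apply Lemma 3.2 to such a completion, resampling at the addresses of $\lambda_i$. This bounds the conditional probability of $\mathcal E_i$ by $\epsilon_{\lambda_i}$, and (3.5) follows.

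Sum (3.5) over all such sequences of claims, all systems, and all families. By (3.4) the total is at most $2^{-3D}\,2^D\,2^D=2^{-D}$. Fix a $c$ for which none of the events in (3.5) occurs.

Given $\mathcal G$ and $\mathcal R$ as in the statement, choose a maximal collection of true claims with pairwise disjoint sets of tokens. Say it has $M$ members. Draw an edge from one claim to another if the first claim's guesser examines an address of the second. Outdegrees are at most $T$, so there is an independent set of size at least $M/(2T+1)$. By the choice of $c$, it has fewer than $3D$ members. Thus $M\leq9DT$.

Let $Q$ contain all tokens of these $M$ claims. If some $G_p^c$ gave more than $10|p|/u$ correct keys with tokens outside $Q$, they would form another true claim, contradicting maximality. □

## 4 The Oracle

Through Lemma 6.3, fix an oracle $X$, a constant $\delta\in(0,1]$, and a size bound $s$ that is not robustly exponential. Let $m_0$ be a sufficiently large absolute constant. We use the following machines.

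- $K$ is an oracle machine that runs in time $2^{O(n)}$, makes queries of total length at most $2^n$, and ignores trailing zeros of its input. For every $Y$, its language is $\leq^{\rm P}_{\rm m}$-complete for $\mathrm{EXP}^Y$.
- $E_1,E_2,\dots$ are oracle machines, with $E_j$ clocked at $2^{n^j}$ steps. Every language in $\mathrm{EXP}^Y$ agrees with some $E_j^Y$ at all large lengths.
- $V_1,V_2,\dots$ are the polynomial-time oracle Merlin–Arthur verifiers. For a fixed message and input $0^t$, the verifier $V_i$ is a circuit of size $t^{k_i}$ in its random bits.

There are infinitely many $n$ with $\log s(n)<n^{\delta/2}$. Choose such numbers $n_1<n_2<\cdots$ and put $t_i=s(n_i)+1$, with
$$t_1\geq m_0,\qquad t_{i+1}>2^{t_i},\qquad k_i\leq\log\log t_i.\tag{4.1}$$
We will diagonalize against $V_i$ at stage $t_i$.

For a pair $g=(j,m)$ with $1\leq j\leq m$, set
$$\kappa=m^{j+1},\qquad \ell=\kappa^4,\qquad u=\kappa^5,\qquad N=2^{\lfloor m/2\rfloor},\qquad T=2^{\lfloor m/8\rfloor}.$$
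These letters always refer to the pair under discussion.

**Definition.** The pair $g$ is *admissible* if $m\geq m_0$ and $5u^2\leq T$. It is a *site* if, in addition,
$$m\geq(\log s(n))^2\quad\text{for all }n\geq1\text{ with }n^{\delta/4}<\kappa.\tag{4.2}$$
A site is *live* at stage $t$ if $m\leq t\leq\kappa$.

At a live site, (3.1) holds with $F=2^{4t}$ and $D=2^{t^3}$. The hypothesis on $s$ guarantees that sites are plentiful.

**Lemma 4.1.** *For every $j$ there is a $k$ such that, for all large $a$, there is a site $(j,m)$ with $a\leq m\leq a^k$.*

*Proof.* Let $\beta=\delta/(4(j+1))$. Since $s$ is not robustly exponential, there is a $k'$ such that for all large $a'$, some $n'\in[a',(a')^{k'}]$ has $\log s(n')<(n')^{\beta/3}$. Take $a'=\lceil a^{1/\beta}\rceil$ and $m=\lfloor(n')^\beta\rfloor$. For large $a$, the pair $(j,m)$ is admissible and $a\leq m\leq a^{2k'}$. If $n^{\delta/4}<\kappa$, then $n<n'$, so $(\log s(n))^2\leq(n')^{2\beta/3}\leq m$. □

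**Definition.** Let $R$ be a language and $g$ an admissible pair. The *tables of $R$ at $g$* are the first $\kappa+1$ consecutive $N$-bit blocks $v_0,\dots,v_\kappa$ of the characteristic string of $R$ at length $m$. The *token of $R$ at $g$* consists of the first $\ell$ bits of its characteristic string at length $\ell$.

The oracle $Y$ has five disjoint, easily recognized parts.

- A copy of $X$.
- A copy of a random oracle $h$. Disjoint portions of $h$ list, bit by bit, a probe function $P_{g,t}$ and a challenge function $c_{g,t}$ for each admissible $g$ and each $t\in[m,\kappa]$.
- *Hints* $\langle g,v,w,i\rangle$, padded to length $2^m$. Here $g$ is a site, $v$ is a table, $|w|\leq N$, and $0\leq i\leq N$.
- *Key strings* $\langle g,t,a,y,\beta\rangle$. Here $g$ is live at stage $t$, $a$ is an address, $y\in\{0,1\}^u$, and $\beta\in\{0,1\}$. We call $(g,t)$ the *label*.
- One *marker* of length $2^{t_i}$ for each $i$.

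The first two parts are fixed at the outset, and the others start empty. Strings are only ever added. Let $Y_t$ be the oracle after stage $t$.

At each stage $t$ and live site $g$, the construction will choose a family $\mathcal R_{g,t}$ and a set $Q_{g,t}$ of tokens. It will add the key string $\langle g,t,a,y,K^Y(x)\rangle$ for each owned address $a=(r,x,\varphi,i)$ with $r\notin Q_{g,t}$, where $y$ is the key of $a$. Owners and keys here refer to $\mathcal R_{g,t}$, $P_{g,t}$, and $c_{g,t}$. We call these key strings *genuine*.

The *record* $\alpha_t$ lists, stage by stage up to $t$, the chosen families and token sets, the values of $K^Y$ used with them, and all added strings other than genuine key strings. For each $\rho\leq t$, the oracle $Y_\rho$ is determined by $X$, $h$, and $\alpha_t$. Testing whether a key string is genuine uses only the probe and challenge functions of its own label.

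Let $g$ be live at stage $t$, and let $\alpha$ be any string in the format of a record for stage $t-1$. We define a system $\mathcal G_{g,t,\alpha}$ of guessers for $c_{g,t}$, regarding the rest of $h$ as fixed. The guesser $G_p$ reads $p$ as a number $\rho<t$ and an oracle program. It runs the program for $T$ steps with the oracle $Y_\rho$ determined by $\alpha$. For each string $\langle g,t,a,y,\beta\rangle$ in the output, it assigns $y$ to $a$, keeping the first assignment to each address. Since $\rho<t$, only direct queries to $h$ examine $c_{g,t}$, so $G_p$ examines at most $T$ of its values.

Call $h$ *suitable* if the conclusions of Lemmas 3.1 and 3.3 hold at every stage and live site, with the collection $\{\mathcal G_{g,t,\alpha}\mid|\alpha|<D\}$. At most $t^2$ sites are live at stage $t$, so $h$ is suitable with probability at least
$$1-\sum_{t\geq m_0}2t^2\,2^{-2^{t^3}}\geq\tfrac12.$$

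Fix a suitable $h$. Stage $t=0,1,2,\dots$ has four steps.

1. For each live site $g$, put $Z_{g,t}=Z(\mathcal G_{g,t,\alpha_{t-1}},c_{g,t})$ and $Z^*_{g,t}=\bigcup_{m\leq t'\leq t}Z_{g,t'}$.

2. Perform this step only if $t=t_i$ for some $i$. Let $S=t^{k_i}$. Call a key string *open* if its length is at most $S$, it has not been queried, and its label has stage at least $t$.

   Suppose that there are a message and a set $A$ of at most $4S^4$ open strings such that $V_i$ accepts $0^t$ with probability at least $1/2$, given this message and the oracle $Y_{t-1}\cup A$. Then add $A$ to $Y$. Query every string in $A$, and every string that this computation of $V_i$ queries with probability at least $t^{-\log t}$. If there is no such choice, add the marker of length $2^t$. We call the strings added in this step *forced*.

3. Run $K$ on all inputs of length $t$. For each site $g=(j,m)$ with $\kappa=t$, run $E_j$ to obtain the tables $v_0,\dots,v_\kappa$ of its language at $g$. Then query every hint $\langle g,v_b,w,i\rangle$ in which $0\leq b\leq\kappa$ and $w$ is a prefix of one of these tables, or such a prefix with its last bit flipped.

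4. For each live site $g$, let
$$\mathcal R_{g,t}=\{v\mid\tau_g(v)=t\}-Z_{g,t},$$
where $\tau_g$ is defined below. Let $Q_{g,t}$ consist of the exceptional tokens given by Lemmas 3.1 and 3.3 for this family and the system from step 1, together with the tokens of all key strings for $g$ queried so far. Add the genuine key strings with label $(g,t)$.

Queries are answered by the current oracle, subject to one rule. Suppose that a hint $\langle g,v,w,i\rangle$ is queried for the first time, at a stage $t$ when $g$ is live. Set $\tau_g(v)=t$ unless $\tau_g(v)$ is already defined. Before answering, add the hint to $Y$ if bit $i$ of the number
$$\big|\{z\in Z^*_{g,\tau_g(v)}\mid w\sqsubseteq z\}\big|\tag{4.3}$$
is 1. Queries at stage $t$ have length at most $2^t$, so no hint for $g$ is queried before stage $m$.

**Lemma 4.2.** *The construction is well defined, and no answer to a query later changes. Moreover, $|Q_{g,t}|\leq2^{t^3+t}$ and $|\alpha_t|<2^{(t+1)^3}$.*

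*Proof.* A hint is decided at its first query. Key strings are added only if they have not been queried. A marker is longer than all queries made before it is added. Thus answers never change.

Nothing is added before stage $m_0$. At a stage $t\geq m_0$, the total length of the queries is at most $2^t$ in step 2, at most $2^{2t}$ for $K$, and at most $2^{3t}$ for each of at most $t$ sites in step 3. So the queries through stage $t$ have total length at most $2^{4t}$, and $|\mathcal R_{g,t}|\leq F$.

Assume inductively that $|\alpha_{t-1}|<2^{t^3}=D$. Then Lemmas 3.1 and 3.3 apply in step 4, and
$$|Q_{g,t}|\leq2D+9DT^2+2^{4t}\leq2^{t^3+t}.$$
Tokens at live sites have length $\ell\leq T\leq2^t$. Hence stage $t$ adds $O(t^22^{t^3+2t})$ bits to the record, which gives $|\alpha_t|<2^{(t+1)^3}$. □

## 5 The Measure of the Complete Degree

We now describe how a language $R$ is used to read the oracle. Let $g$ be admissible, and let $v_0,\dots,v_\kappa$ be the tables of $R$ at $g$. For a token $r$ and $x\in\{0,1\}^m$, let $\mathrm{Read}^R_g(r,x)$ be the set of bits $\beta$ such that
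$$\big\langle g,t,a,v_b[c_{g,t}(a)],\beta\big\rangle\in Y,\qquad\text{where }a=\big(r,x,v_b[P_{g,t}(r)],i\big),$$
for some $t\in[m,\kappa]$, $b\in[0,\kappa]$, and $i\in[u]$. This set can be computed from $R$ and $Y$ in time $\kappa^{O(1)}$. It is empty if $g$ is not a site. Call $r$ *bad* for $R$ at $g$ if $\mathrm{Read}^R_g(r,x)\neq\{K^Y(x)\}$ for some $x$.

For each $g=(j,m)$ with $1\leq j\leq m$, define martingales $d_g$ and $d'_g$ with initial capital $2^{-m}$ each. They are constant unless $g$ is admissible.

The martingale $d_g$ divides its capital into $\kappa$ equal shares. For $1\leq b\leq\kappa$, share $b$ bets only on the table $v_b$. Let $\nu(w)$ be the number whose bits are the oracle's answers to the hints $\langle g,v_{b-1},w,i\rangle$. After seeing a prefix $w$ of $v_b$, the share is multiplied on the next bit $\beta$ by
$$\frac{2\nu(w\beta)}{\nu(w0)+\nu(w1)}.$$
It does not bet if the denominator is 0.

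The martingale $d'_g$ bets only on the token of $R$ at $g$. By then it has seen the tables, so it can compute the set $B$ of bad tokens in time $2^{O(\ell)}$. If $B\neq\emptyset$, it spreads its capital evenly over $B$. Its capital is multiplied by $2^\ell/|B|$ if the token of $R$ is bad.

Let $d=\sum_g(d_g+d'_g)$. On input $w$, only the $d_g$ with $2^m\leq|w|+1$ and the $d'_g$ with $2^\ell\leq|w|+1$ can have bet. There are polylogarithmically many of these, and each is computable in time polynomial in $|w|$, with an exponent independent of $g$. The total initial capital is $2\sum_m m2^{-m}=4$. Thus $d$ is exactly computable in polynomial time relative to $Y$.

**Lemma 5.1.** *Let $g=(j,m)$ be a site, and let $R$ agree with $E_j^Y$ at length $m$. If the token of $R$ at $g$ is bad, then $d_g+d'_g\geq1$ on all sufficiently long prefixes of $R$.*

*Proof.* By step 3 of stage $\kappa$, the $\kappa+1$ numbers $\tau_g(v_0),\dots,\tau_g(v_\kappa)$ are defined and lie in $[m,\kappa]$. They cannot be strictly increasing. Choose $b$ with
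$$t=\tau_g(v_b)\leq\tau_g(v_{b-1})=t'.$$

Suppose first that $v_b\in Z^*_{g,t'}$. All hints used by share $b$ along $R$ were queried by stage $\kappa$, so they give the correct counts (4.3). The product of the share's betting factors telescopes to $2^N/|Z^*_{g,t'}|$. By Lemma 3.2, the share ends with capital at least $2^{-m}\kappa^{-2}2^{N/100}\geq1$.

Otherwise $v_b\notin Z_{g,t}$, so $v_b\in\mathcal R_{g,t}$. Let $r$ be a token that lies in none of $Q_{g,m},\dots,Q_{g,\kappa}$. The table $v_b$ opens $(r,x)$ for every $x$, so $K^Y(x)\in\mathrm{Read}^R_g(r,x)$. Forced key strings were queried when they were added, so every key string in $Y$ with site $g$ and token $r$ is genuine. Hence $r$ is not bad.

In this case there are at most $\kappa2^{\kappa^3+\kappa}\leq2^{\ell/2}$ bad tokens. Therefore $d'_g$ ends with capital at least $2^{-m}2^{\ell/2}\geq1$. □

**Theorem 5.2.** *Relative to $Y$, every language in* EXP *on which $d$ does not succeed is $\leq^{\rm P}_{\rm T}$-complete for* EXP. *The reductions make three rounds of queries to that language.*

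*Proof.* Let $R$ be such a language, and let it agree with $E_j^Y$ at all large lengths. By Lemma 5.1, its token is bad at only finitely many sites $(j,m)$. Take $k$ from Lemma 4.1.

On input $x$, consider all admissible pairs $g=(j,m)$ with $|x|\leq m\leq|x|^k$. For each, compute $\mathrm{Read}^R_g(r,x0^{m-|x|})$, where $r$ is the token of $R$ at $g$. Accept if one of these sets contains 1. For all long $x$, each set is empty or equals $\{K^Y(x)\}$, and at least one is nonempty. So this decides $K^Y$, apart from finitely many inputs that can be handled by a table.

Since $j$ is fixed, the running time is polynomial. The three rounds of queries to $R$ read the tokens, the fingerprints, and the answers to the challenges. □

## 6 Hardness Relative to the Oracle

Let $\Lambda_\rho$ be the set of genuine key strings added after stage $\rho$. We show that a small circuit makes essential use of only a few of these strings. The proof describes strings by the places where they are queried, in the manner of Gennaro and Trevisan [8].

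**Lemma 6.1.** *There is an absolute constant $C_1$ with the following property. Let $S\geq2$, and suppose that every site with $\kappa>\rho$ has $m\geq C_1\log S$. Let $\Gamma$ be a circuit of size at most $S$ with oracle $Y_\rho\cup\Lambda_\rho$. Then there is a set $A\subseteq\Lambda_\rho$ of at most $4S^4$ strings of length at most $S$ such that, on a uniform input, $\Gamma$ queries a member of $\Lambda_\rho-A$ with probability at most $1/S$.*

*Proof.* Let $A$ contain the members of $\Lambda_\rho$ that are queried with probability at least $1/(4S^3)$. Then $|A|\leq4S^4$. Suppose the conclusion fails. Some string then has positive query probability less than $1/(4S^3)$, so $2^S>4S^3$.

Choose $2S^3$ pairwise independent uniform inputs, using a random affine function over $\mathrm{GF}(2^S)$. For each input, with probability at least $1/(2S)$, the circuit queries a member of $\Lambda_\rho-A$ and the first such member is queried on none of the other inputs. So for some seed of length $O(S)$, the circuit queries at least $S^2$ distinct members of $\Lambda_\rho$.

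Evaluate $\Gamma$ on these inputs in order, and list the first $S^2$ distinct members of $\Lambda_\rho$ that it queries. Let $p$ specify $\rho$, the circuit, the seed, and the input number and gate at which each listed string first appears. (We may assume $\rho<S$, since otherwise every member of $\Lambda_\rho$ is too long to be queried.) Then $|p|=O(S^2\log S)$.

A program with oracle $Y_\rho$ can recover the list from $p$ in time $S^{O(1)}$. To recover the next string, it evaluates $\Gamma$ on the indicated input up to the indicated gate, answering queries from $Y_\rho$ and the strings already recovered. If $C_1$ is large enough, both $|p|$ and the running time are at most $T$ at every site with $\kappa>\rho$.

Each listed string has a label $(g,t)$ with $t>\rho$, and it contains the correct key of an address whose token is outside $Q_{g,t}$. Distinct listed strings with the same label have distinct addresses. By Lemma 3.3, at most $10|p|/\kappa^5$ of them have any one label. There are at most $\kappa^2$ labels with a given value of $\kappa$, and $\log S\leq\kappa$ for the labels in question. Hence
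$$S^2\leq O(S^2)\sum_{\kappa\geq m_0}\frac{\kappa^2\cdot\kappa}{\kappa^5}=O(S^2/m_0).$$
The implied constant is absolute, so this is false for our choice of $m_0$. □

**Lemma 6.2.** $\mathrm E^Y\not\subseteq\mathrm{MA}^Y$.

*Proof.* The language $L=\{0^t\mid Y\text{ contains a marker of length }2^t\}$ is in $\mathrm E^Y$. We show that $V_i$ is not a verifier for $L$. Let $t=t_i$, $S=t^{k_i}$, and $\rho=t-1$.

By (4.2), every site with $\kappa\geq t$ has $m\geq(\log t)^2$. By (4.1), $\log S\leq\log t\,\log\log t$. So Lemma 6.1 applies to circuits of size $S^{O(1)}$. Hints added after stage $\rho$, the marker of length $2^t$, and strings forced at later stages are all too long for $V_i$ to query.

Suppose that step 2 added the marker, so $0^t\in L$. If $V_i^Y$ accepted some message with probability at least $2/3$, Lemma 6.1 would give a set $A$ for which it accepts with probability at least $2/3-1/S\geq1/2$ relative to $Y_{t-1}\cup A$. The members of $A$ were open in step 2, so the marker would not have been added. Thus no such message exists.

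Suppose instead that step 2 chose a message and added a set $A$, so $0^t\notin L$. Build this message and $A$ into the verifier, obtaining a circuit of size at most $S'$, where $S\leq S'\leq S^{O(1)}$. Let $A'$ be the set given by Lemma 6.1 for this circuit. The computations with oracles $Y$ and $Y_{t-1}\cup A$ agree until the first query to $\Lambda_\rho$.

That query lies outside $A'$ with probability at most $1/S'$. No member of $A'$ was queried in step 2, so it lies in $A'$ with probability at most $4(S')^4t^{-\log t}$. These probabilities sum to less than $1/6$. Therefore $V_i^Y$ accepts the chosen message with probability greater than $1/3$. □

**Lemma 6.3.** *There is an absolute constant $C$ such that, for almost every suitable $h$, every function that is $(s(n)2^{n^\delta})^C$-one-way relative to $X$ is $s$-one-way relative to $Y$.*

*Proof.* Let $f$ be such a function, let $n$ be large, and write $s=s(n)$. Suppose that a $Y$-circuit $\Gamma$ of size $s$ inverts $f$ with probability greater than $1/s$. Put $\rho=\lfloor n^{\delta/4}\rfloor$. By (4.2), every site with $\kappa>\rho$ has $m\geq(\log s)^2$. In particular, $\Gamma$ cannot query a hint added after stage $\rho$.

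A string forced at stage $t_i$ has length at least $t_i$. If $\Gamma$ can query it, then $s(n_i)<t_i\leq s$, so $n_i<n$. For the largest such $i$, the number of strings forced through stage $t_i$ is $2^{O(\log t_i\log\log t_i)}$. This is $2^{o(\log^2s)}$. It is also at most $2^{n^\delta}$, because $\log s(n_i)<n_i^{\delta/2}$.

Build the forced strings of length at most $s$ into $\Gamma$, and compose it with a circuit for $f$. The result uses the oracle $Y_\rho\cup\Lambda_\rho$. Its size is at most some $S\geq2s$ with
$$\log S=o(\log^2s)\qquad\text{and}\qquad S\leq(s2^{n^\delta})^{O(1)}.$$
By Lemma 6.1, we may replace $\Lambda_\rho$ by a set $A$ of at most $4S^4$ strings and still invert $f$ with probability greater than $1/(2s)$.

Membership in $Y_\rho$ can be decided from $X$, $h$, and $\alpha_\rho$ in time polynomial in the query length and $|\alpha_\rho|$. By Lemma 4.2, $|\alpha_\rho|\leq2^{n^\delta}$. Building in $A$ and $\alpha_\rho$, we obtain an inverter that queries only $X$ and $h$ and has size at most
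$$S_1=\big\lceil s2^{n^\delta}\big\rceil^{C_2}$$
for an absolute constant $C_2$.

It remains to show that for almost every $h$, such inverters exist at only finitely many lengths. Fix a circuit of size $S_1$. Suppose that the set of $h$ for which it inverts $f$ with probability greater than $1/(2s)$ has measure at least $2^{-S_1^2}$. Then Lemma 2.2 gives an $X$-circuit of size $S_1^{O(1)}$ that inverts $f$ with probability greater than $1/(3s)$. This is impossible if $C$ is large enough.

There are $2^{O(S_1\log S_1)}$ circuits of size $S_1$, so a union bound and the Borel–Cantelli lemma give the assertion for $f$. There are only countably many functions $f$ to consider. □

Combining these results gives the main theorem in its general form.

**Theorem 6.4.** *Let $X$ be any oracle, let $\delta\in(0,1]$, and let $s$ be a size bound that is not robustly exponential. There is an oracle $Y$ with $X\leq^{\rm P}_{\rm m}Y$ relative to which*

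1. $\mathrm{EXP}-\mathcal C^{\rm p}_{\rm T}(\mathrm{EXP})$ *has* p-*measure 0,*
2. $\mathrm E\not\subseteq\mathrm{MA}$, *and*
3. *every function that is $(s(n)2^{n^\delta})^C$-one-way relative to $X$ is $s$-one-way.*

*Proof.* The suitable $h$ have measure at least $1/2$, so one of them satisfies Lemma 6.3. Apply Theorem 5.2 and Lemma 6.2. □

For example, take $X=\emptyset$. For any $\epsilon>0$ and any size bound $s(n)=2^{n^{o(1)}}$, there is an oracle that makes almost every language in EXP complete while every unrelativized $2^{n^\epsilon}$-one-way function remains $s$-one-way.

*Proof of Theorem 1.3.* Random permutations are exponentially hard to invert for nonuniform circuits [8]. So there are $\beta>0$ and an oracle $X$ relative to which some permutation $f$ is $2^{\beta n}$-one-way. Let $\gamma=\beta/(4C)$ and $s'(n)=n^2s(2n)$.

If $n$ is large and $s(n)<2^{n^{\epsilon/2}}$, then $s'(n')<2^{(n')^\epsilon}$ for $n'=\lfloor n/2\rfloor$. It follows that $s'$ is not robustly exponential. Also, $(s'(n)2^{\sqrt n})^C\leq2^{\beta n}$ for large $n$. Apply Theorem 6.4 to $X$, $\delta=1/2$, and $s'$. This gives parts 1, 3, and 4, since a language in E that is complete for EXP is also complete for E.

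For part 2, split an input of length $n$ into a string $y$ of length $k=\lceil n/2\rceil$ and an index $i$. Accept if $1\leq i\leq k$ and bit $i$ of $f^{-1}(y)$ is 1. This language is in $\mathrm E^Y$. A circuit of size $s(n)$ for it would give an inverter at length $k$ of size $O(k\,s(2k))\leq s'(k)$. So the language is $s$-hard. □

Relative to this oracle, the structure of exponential time under Turing reductions is very different from its structure under many-one reductions.

**Corollary 6.5.** *There is an oracle relative to which* MA $\neq$ EXP, EXP $\not\subseteq$ P/poly, *one-way permutations exist, and the following hold for $\mathcal D\in\{\mathrm E,\mathrm{EXP}\}$.*

1. *Every weakly $\leq^{\rm P}_{\rm T}$-complete language for $\mathcal D$ is $\leq^{\rm P}_{\rm T}$-complete for $\mathcal D$.*
2. *Every class closed downward under $\leq^{\rm P}_{\rm T}$ has measure 0 or 1 in $\mathcal D$.*
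3. *The $i^{\text{th}}$-order scaled dimension of $\mathcal C^{\rm p}_{\rm T}(\mathcal D)$ in $\mathcal D$ is 1 for every $i\in\mathbb Z$.*

*Proof.* Apply Theorem 1.3 with $s(n)=n^{\lceil\log n\rceil}$. Any class that does not have measure 0 in $\mathcal D$ contains a complete language. If the class is closed downward, it contains $\mathcal D$. This proves parts 1 and 2. Part 3 holds because scaled dimension less than 1, in any order, implies measure 0 [11]. □

## 7 Small Upper Spans from Robust Hardness

The construction used the lengths where $s$ is small to place its sites. We now show that some such restriction on $s$ is necessary. Theorem 1.4 follows from the next result, since every complete language is in the upper span of $L$.

**Theorem 7.1.** *Let $s$ be robustly exponential, and let $L\in\mathrm{EXP}$ be $s$-hard. Then $\mathrm P^{-1}_{\rm T}(L)$ has $\mathrm p_2$-measure 0. This holds without an oracle and relative to every oracle.*

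*Proof.* Let $\epsilon$ witness that $s$ is robustly exponential, with $1/\epsilon$ an integer. Enumerate the polynomial-time oracle machines so that $M_i$ runs in time $n^i$ for $n\geq2$. Let $n_0$ be a large constant.

Consider a pair $(i,n)$ with $n\geq n_0$ and $n^i\leq2^n$. Put $B=2^{\lceil n^{\epsilon/2}\rceil}$ and
$$\psi(w)=\Pr_R\big[M_i^R\text{ agrees with }L\text{ on }\{0,1\}^n\;\big|\;w\sqsubseteq R\big].$$
Then $\psi$ is a martingale, and its value is 0 or 1 once $|w|=2^{n^i+1}$.

For $B\leq|w|\leq2^{n^i+1}$, the value $\psi(w)$ is the acceptance probability of a circuit of size $S=(2^n|w|)^{C_3}$, where $C_3\geq2$ is a constant. The circuit contains $w$ and the truth table of $L$ at length $n$, and it answers queries beyond $w$ consistently at random. Let $\hat\psi(w)$ be the estimate of this probability obtained from Theorem 2.1, using the truth table of $L$ at length
$$n'=(n+\lceil\log|w|\rceil)^{2/\epsilon}.$$
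Since $n\leq(\log|w|)^{2/\epsilon}$, the estimate is computable in time quasipolynomial in $|w|$, uniformly in $i$ and $n$.

Let $d_{i,n}$ have initial capital $2^{-i}/(n(n+1))$. For $B\leq|w|<2^{n^i+1}$ and $b\in\{0,1\}$, set
$$d_{i,n}(wb)=d_{i,n}(w)+\frac{\hat\psi(wb)-\hat\psi(w\bar b)}2,$$
provided that both resulting values are nonnegative. It makes no other bets. For all other pairs $i,n\geq1$, let $d_{i,n}$ be constant with the same formula for its capital. The sum $d=\sum_{i,n}d_{i,n}$ has initial capital 1. Only polylogarithmically many terms have bet on a given $w$, so $d$ is computable in quasipolynomial time.

Suppose that $M_i$ reduces $L$ to $R$. There are infinitely many $n$ such that $s(k)\geq2^{k^\epsilon}$ for all $k\in[n,(3n^i)^{2/\epsilon}]$. Fix a large such $n$. Each length $n'$ above lies in this interval, and
$$s(n')\geq2^{(n+\log|w|)^2}\geq S^{C_0}.$$
Thus $|\hat\psi(w)-\psi(w)|\leq|w|^{-2}$.

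Moreover, $\psi(w)\leq1/B$ whenever $|w|=B$. Otherwise, apply Lemma 2.2 to the circuit that runs $M_i$ with $w$ built in. This gives a circuit for $L$ at length $n$ of size $(Bn^i)^{O(1)}<2^{n^\epsilon}$, a contradiction.

We claim that $d_{i,n}(w)\geq\psi(w)+1/|w|$ for $B\leq|w|\leq2^{n^i+1}$. This holds at length $B$, because the initial capital exceeds $2/B$. If it holds at $w$, each proposed next value is at least
$$\psi(wb)+\frac1{|w|}-\frac1{(|w|+1)^2}\geq\psi(wb)+\frac1{|w|+1}.$$
So the bet is made, and the claim follows by induction.

Therefore $d_{i,n}$ ends with capital at least 1 on $R$. As this happens for infinitely many $n$, the martingale $d$ succeeds on $R$. Every step remains valid when all computations have a fixed additional oracle. □

Theorems 1.3 and 7.1 together give the classification.

**Corollary 7.2.** *For a size bound $s$ with $s(n)\leq2^{\gamma n}$ for all large $n$, the following are equivalent.*

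1. *$s$ is robustly exponential.*
2. *Relative to every oracle for which* E *contains an $s$-hard language, $\mathcal C^{\rm p}_{\rm T}(\mathrm{EXP})$ has measure 0 in* EXP.
3. *Relative to every such oracle, $\mathcal C^{\rm p}_{\rm T}(\mathrm{EXP})$ does not have measure 1 in* EXP.

## 8 Conclusion

Small degrees were proposed as a route to BPP $\neq$ EXP. Our results show that, for relativizing arguments, smallness of the Turing-complete degree is a much stronger statement than that separation. The degree can have measure 1 even when MA $\neq$ EXP and one-way functions of any prescribed security $2^{n^{o(1)}}$ exist. Among circuit lower bounds there is no intermediate case: each either forces measure 0 or permits measure 1.

Two questions remain about the strength of this barrier. The first is whether Theorem 1.3 extends to algebraic oracles in the sense of Aaronson and Wigderson [1]. Our proof uses the fact that adding a key string changes the answer to only one query, which fails for low-degree extensions. The second is whether two rounds of queries suffice in Theorem 5.2.
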